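# Optimal dividends and investment in the Sparre Andersen model: sharp barrier theorems and an optimal feedback strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de Finetti's dividend problem when claims arrive according to a renewal process. Without risky investment, an age-dependent barrier is optimal for all renewal laws and all parameters if and only if the claim tail is log-convex. With Black–Scholes investment, the corresponding condition is that the claims be exponential. For any bounded claim density, we show that the degenerate HJB equation of Bai, Ma and Xing has a classical solution when the risk premium is positive, and we construct an optimal feedback strategy.

## 1. Introduction

### The model

Claim sizes are i.i.d. copies of $U>0$, with density $g$, distribution function $G$ and tail $\bar G=1-G$. Waiting times are i.i.d. with a hazard rate $\lambda$ that is continuous on $[0,\infty)$, positive on $(0,\infty)$, and satisfies $\int_0^\infty\lambda=\infty$. The sizes, the waiting times and a Brownian motion $B$ are independent. Let $Q_t$ be the aggregate claims and $W_t$ the *age*, that is, the time since the last claim. The surplus satisfies
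$$dX_t=(p+rX_t+m\pi_t)\,dt+\sigma\pi_t\,dB_t-dQ_t-dL_t,\qquad \pi_t=\gamma_tX_{t-},$$
where $p,\sigma>0$, $0\le r<\mu$ and $m=\mu-r$.

A strategy consists of a predictable proportion $\gamma\in[0,1]$ and an adapted, nondecreasing, right-continuous dividend process $L$, in the filtration of $(B,Q)$. Dividends may not make $X$ negative, and a claim is settled before a simultaneous dividend. Ruin occurs at the first claim that exceeds the surplus. Either $dL=a\,dt$ with $0\le a\le M$, where $p\le M<\infty$, or $L$ is unrestricted, which we write as $M=\infty$.

Given a horizon $T\le\infty$ and a discount rate $c>0$, let $V(s,x,w)$ be the supremum of the expected discounted dividends paid in $[s,T]$ before ruin, starting from surplus $x$ and age $w$. We drop $s$ when $T=\infty$. In the model *without risky investment*, $\gamma\equiv0$ and $\mu$ is read as $r$. We assume $\mu<c$ unless stated otherwise.

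Let $b(t,w)\in[0,\infty]$ be a Borel function.

- For $M=\infty$, a *barrier strategy* keeps $X_t\le b(t,W_t)$ and satisfies $\int 1_{\{X_t<b(t,W_t)\}}dL_t=0$.
- For $M<\infty$, a *threshold strategy* has $a=0$ when $0<X<b$ and $a=M$ when $X>b$.

We call $b$ *optimal* if such a strategy is optimal from every initial state.

### Previous results

For Poisson arrivals, without interest or investment, a constant barrier is optimal on the infinite horizon when $\bar G$ is log-convex. This is due to Loeffen and Renaud [15], following [14, 11], and rests on scale functions of Lévy processes. Azcue and Muler [4] treated investment with Poisson arrivals.

For renewal arrivals, constant barriers need not be optimal [1]. Albrecher and Thonhauser [2] listed the determination of the optimal strategy as an open problem.

- **Without investment**, there are viscosity characterizations [18], band structures for bounded rates [13], and results for exponential claims with observable phases [17, 19]. The strongest barrier theorem is Miao's [16]. It shows that an age-dependent barrier is optimal for exponential claims. It also shows that barriers fail, at suitable parameters, for every other claim law with continuous nondecreasing hazard. Claim laws with decreasing hazard are not covered.
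- **With investment**, Bai, Ma and Xing [6] characterized $V$ as a constrained viscosity solution. Bai and Ma [5] wrote down the candidate feedback and identified two obstacles: the existence of $V_x$ and $V_{xx}$, and the solvability of the closed-loop equation. They constructed $\varepsilon$-optimal strategies.

### New results

**Theorem 1.** *Consider the model without risky investment, with $M=\infty$.*

*(a) Suppose $\bar G$ is log-convex. Then for every $\lambda$, $p$, $r<c$ and $T\le\infty$, the value is concave in $x$, and the barrier*
$$b(s,w)=\inf\{x\ge0:V_x(s,x,w)=1\}$$
*is optimal, where $V_x$ is the right derivative. The barrier is nonincreasing in $s$. If $\lambda$ is monotone, then $b$ is monotone in $w$ in the same direction.*

*(b) Suppose $\bar G$ is not log-convex. Then for $T=\infty$, every $r$, and every $\lambda$ with $\lambda(w)\to\infty$, there are $p$ and $c$ for which no barrier is optimal.*

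Part (a) covers Pareto (Lomax) claims, all mixtures of exponentials, and gamma and Weibull claims of shape at most one.

**Theorem 2.** *Allow investment, let $M<\infty$, and let $g$ be bounded. If $T<\infty$, the assumption $\mu<c$ may be dropped. On $\{s<T,\ x>0\}$, the derivatives $V_x$ and $V_{xx}$ and the directional derivative $(\partial_s+\partial_w)V$ exist and are continuous. Moreover $V_x>0$, and*
$$(\partial_s+\partial_w)V+\max_{\gamma\in[0,1],\,a\in[0,M]}\Big\{\tfrac12\sigma^2\gamma^2x^2V_{xx}+(p+rx+m\gamma x-a)V_x+a\Big\}-(c+\lambda(w))V+\lambda(w)\int_0^xV(s,x-y,0)g(y)\,dy=0.\tag{1}$$
*From every initial state, the closed-loop equation for the feedback*
$$\gamma^*=\frac{mV_x}{\max(mV_x,\,-\sigma^2xV_{xx})},\quad a^*=M1_{\{V_x<1\}}\quad(x>0),\qquad a^*=p\quad(x=0)\tag{2}$$
*has a strong solution that is optimal. Every optimal strategy obeys (2) almost everywhere on $\{X>0\}$, except possibly for its dividend rate where $V_x=1$.*

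**Theorem 3.** *Allow investment, let $T=\infty$, and let $g$ be bounded with $EU<\infty$.*

*(a) If $U$ is exponential, then for all $\lambda$ and all parameters an age-dependent barrier ($M=\infty$) or threshold ($M<\infty$) is optimal.*

*(b) If $U$ is not exponential, there are a Weibull waiting-time law and parameters $p$, $\sigma$, $0<r<\mu<c$ for which no barrier is optimal when $M=\infty$, and no threshold is optimal for any sufficiently large finite $M$.*

The model of [6] is formulated with $\mu>r$ and then simplified to $\mu=r$. Our proof of Theorem 2 uses $\mu>r$ in an essential way and does not cover $\mu=r$.

## 2. Reduction to one waiting period

Fix $(s,w)$ and let $A$ be the time remaining until the next claim. Put
$$\lambda_t=\lambda(w+t-s),\qquad D_t=\exp\Big(-\int_s^t(c+\lambda_u)\,du\Big),\qquad I(x)=\int_0^x\bar G .$$
A *plan* is a $B$-adapted strategy for the claim-free dynamics that keeps $X\ge0$. Under a plan,
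$$X_t=Z_t\Big(x+p\int_s^tZ_u^{-1}du-\tilde L_t\Big),\qquad \tilde L_t=\int_{[s,t]}Z^{-1}dL,\tag{3}$$
where $dZ=Z((r+m\gamma)dt+\sigma\gamma\,dB)$ and $Z_s=1$. Define
$$\mathcal SH(s,x,w)=\sup_{\text{plans}}E\Big[\int_{[s,T]}D_t\,dL_t+\int_s^TD_t\lambda_tH(t,X_t)\,dt\Big],\qquad \mathcal KV(t,x)=\int_0^xV(t,x-y,0)g(y)\,dy .$$

Let $V_n$ be the value when payments stop at the $n$th claim, with $V_0=0$. By setting capital aside and by shifting time, $V$ and $V_n$ are nondecreasing in $x$ and nonincreasing in $s$. If $M<\infty$, then $V\le M/c$ and $V$ is $M$-Lipschitz in $s$. If $\mu\le c$, then $V\le x+p/c$. Dynamic programming at the first claim (cf. [6, 16]) gives
$$V_n\uparrow V,\qquad V_{n+1}=\mathcal{SK}V_n,\qquad V=\mathcal{SK}V.\tag{4}$$

Indeed, before the first claim a strategy agrees with a plan, so conditioning gives "$\le$" in both identities. For "$\ge$", continue after the claim with a nearly optimal strategy for a nearby grid point of later time and smaller surplus. The error vanishes with the mesh, because the post-claim state has a density and a coordinatewise monotone function is continuous almost everywhere.

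An optimal strategy must begin with an optimal plan for $\mathcal{SK}V$. Conversely, following an optimal plan in every waiting period is optimal. To see this, iterate (4). The remainder at the $n$th claim tends to zero, either because $V$ is bounded or because $V\le x+p/c$ and $\mu<c$.

Suppose $\mu\le c$, and either $T=\infty$, or $M=\infty$ and all remaining surplus is paid at $T$. Integration by parts gives, plan by plan,
$$\mathcal SH=x+\sup_{\text{plans}}E\int_s^TD_t\big[p+\lambda_t\varphi(t,X_t)-(c-r)X_t+m\pi_t\big]dt,\qquad\varphi=H-x.\tag{5}$$

**Lemma 1.** *Let each $H(t,\cdot)$ be nondecreasing and $\ell$-Lipschitz. Then $\mathcal SH$ is Lipschitz in $x$, with constant $1+(\ell-1)^+Ee^{-(c-\mu)A}$ if $\mu\le c$, and with constant $e^{\mu T}\max(1,\ell)$ if $T<\infty$. If $H$ is concave in $x$, so is $\mathcal SH$.*

*Proof.* Take a plan from $x+\delta$. From $x$, use the same $\gamma$ and replace $\tilde L$ by $\tilde L-k$, where $k=\delta\wedge\tilde L$. This is a plan by (3). With $Y=DZ(\delta-k)$, the loss is at most
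$$E\int DZ\,dk+\ell\, E\int\lambda Y\,dt .$$
If $\mu\le c$, Itô's formula gives $E\int DZ\,dk+E\int\lambda Y\,dt\le\delta$. Also $E\int\lambda Y\,dt\le\delta Ee^{-(c-\mu)A}$. This proves the first bound. The second follows by comparison with the discount rate $\max(c,\mu)$. Concavity holds because the dynamics and constraints are linear in $(X,\pi,L)$. ∎

Say that a continuous function $\varphi$ has a *second peak* if there are $y<z$ with
$$\varphi(y)<\max_{[0,y]}\varphi<\varphi(z).$$
This property survives small locally uniform perturbations. Write $\varphi^*(x)=\max_{[0,x]}\varphi$.

**Lemma 2.** *Let $T=M=\infty$ and $\lambda(w)\to\infty$. If $\varphi=\mathcal KV-x$ has a second peak, then no barrier is optimal. This holds with or without investment.*

*Proof.* Start at $s=0$ from $x\in\{y,z\}$ and let $w\to\infty$. Write $X_t=x+N_t-L_t$. Then $A$ and $\zeta=\sup_{t\le A}|N_t|$ tend to zero in $L^2$, uniformly over plans. By (5), a plan earns $x+E\varphi(X_A)+o(1)$. An initial lump payment achieves $x+\varphi^*(x)+o(1)$.

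For a barrier $b$, put $b_*=\inf_{t\le A}b(t,w+t)$. The two conditions defining a barrier strategy give $X_A\le (x\wedge b_*)+2\zeta$ and $L_A\le(x+\zeta-b_*)^+$. Hence $|X_A-x\wedge b_*|\le2\zeta$, and optimality requires
$$E\varphi(x\wedge b_*)\ge\varphi^*(x)-o(1).$$
For $x=y$ this forces $P(b_*\ge y)\to0$. For $x=z$ it forces $P(b_*<y)\to0$. These conclusions are incompatible. ∎

## 3. Proof of Theorem 1

Put $h=\partial_x\mathcal KV$. The function $h$ need not be monotone, but we shall prove that $\hat h=\max(h,1)$ is. The key is the following lemma.

**Lemma 3.** *Let $\bar G$ be log-convex, so that $g=\rho\bar G$ with $\rho$ nonincreasing and right-continuous. Let $a\ge0$, and let $v\ge0$ be nonincreasing on $(0,\infty)$ and integrable at zero. Put*
$$h(x)=ag(x)+\int_0^xv(y)g(x-y)\,dy .$$
*Then $h$ is right-continuous and $\max(v,h)$ is nonincreasing.*

*Proof.* Splitting the integral at $x/2$ shows that it is finite and continuous for $x>0$. Fix $x>0$ and let $k=\max(v(x),h(x))$. For $z\ge x$ we have $v(z)\le k$, and
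$$\frac{h(z)-k}{\bar G(z)}=a\rho(z)-k+\int_0^x(v(y)-k)^+\frac{g(z-y)}{\bar G(z)}\,dy-\frac1{\bar G(z)}\int_0^z(k-v(z-y))^+g(y)\,dy .$$
The ratio
$$g(z-y)/\bar G(z)=\rho(z-y)\exp\int_{z-y}^z\rho$$
is nonincreasing in $z$. The last integral in the identity is nonnegative and nondecreasing in $z$. So the right side is nonincreasing on $[x,\infty)$. It is nonpositive at $z=x$, and therefore $h(z)\le k$ for all $z\ge x$. ∎

Let $\xi_t(x)=e^{rt}\big(x+p\int_0^te^{-ru}du\big)$ be the uncontrolled flow. The next lemma decomposes the surplus into layers, as Miao [16] does for exponential claims.

**Lemma 4.** *Let $H(t,x)=\int_0^xh(t,y)\,dy\le x+p/c$, where $h\ge0$ is measurable and right-continuous in $x$. Suppose $\hat h=\max(h,1)$ is nonincreasing in both variables. Then $\mathcal SH(s,x,w)=\mathcal SH(s,0,w)+\int_0^xv(s,y,w)\,dy$, where*
$$v(s,x,w)=1+\max_{s\le\theta\le T}\int_s^\theta D_te^{r(t-s)}\Big[\lambda_t\big(\hat h(t,\xi_{t-s}(x))-1\big)-(c-r)\Big]dt.\tag{6}$$
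*The function $v$ is nonincreasing in $s$ and $x$, is nondecreasing in $\hat h$, and satisfies $1\le v(s,x,w)\le\hat h(s,x)$. The barrier $b=\inf\{x\ge0:v=1\}$ gives an optimal plan.*

*Proof.* The monotonicity statements are immediate from (6). The upper bound follows from $\int D_te^{r(t-s)}\lambda_t\,dt\le1$. By monotone convergence $v$ is right-continuous in $x$, so $v=1$ exactly when $x\ge b$.

Take $s=0$. A plan has $X_t=\xi_t(Y_t)$, where $Y=x-\tilde L$ is nonincreasing. For real $y<x$, put
$$t_y=\inf\{t\ge0:\xi_t(y)\ge0\},\qquad\theta_y=\inf\{t:Y_t\le y\}\ge t_y.$$
Let $\hat j(t,y)$ be the integrand of (6) with $y$ in place of $x$. Let $j\le\hat j$ be the same expression with $h$ in place of $\hat h$. By (5) and Fubini's theorem, the plan earns
$$x+p\int_0^TD_t\,dt+\int_{\{y<x,\ t_y<T\}}\int_{t_y}^{\theta_y}j(t,y)\,dt\,dy.\tag{7}$$

Let $\theta_y^*\in[t_y,T]$ be the least maximizer of $\theta\mapsto\int_{t_y}^\theta\hat j$. Along the flow $\hat h$ is nonincreasing, and once it equals $1$ we have $\hat j<0$. Thus $j=\hat j$ before $\theta_y^*$. It follows that $\theta_y^*$ also maximizes the inner integral in (7), with the same maximum.

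Put $\eta(t)=\xi_t^{-1}(b(t,w+t))$. By (6),
$$\{t:\eta(t)\le y\}=\Big\{t\ge t_y:\int_t^\theta\hat j(u,y)\,du\le0\text{ for all }\theta\in[t,T]\Big\}.$$
This set is closed and has infimum $\theta_y^*$. In particular $\eta$ is lower semicontinuous. Hence
$$Y_t=x\wedge\min_{u\le t}\eta(u)$$
is right-continuous, and is locally constant wherever $Y_t<\eta(t)$. This $Y$ defines the barrier plan, and it has $\theta_y=\theta_y^*$ for every $y<x$. It therefore maximizes (7). For $y\ge0$ the maximal inner integral is $v(0,y,w)-1$, which gives the formula for $\mathcal SH$. ∎

**Proof of (a).** Put $a_n(t)=V_n(t,0,0)$, $v_n=\partial_xV_n(\cdot,\cdot,0)$ and $h_n=\partial_x\mathcal KV_n$. Thus $h_0=0$. We prove by induction that the functions $\hat h_n$ are nonincreasing in $(t,x)$ and increase with $n$.

Suppose this holds up to $n-1$. By Lemma 4, $v_n$ exists, is nonincreasing in $(t,x)$, and
$$1=v_1\le\dots\le v_n\le\hat h_{n-1}.$$
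We have $h_n=a_ng+v_n*g$, where $a_n$ is nondecreasing in $n$ and nonincreasing in $t$. So $h_n$ is nonincreasing in $t$, and $h_n\ge h_{n-1}$. Consequently $1\le v_n\le\hat h_n$, which means that
$$\hat h_n=\max(v_n,h_n).$$
By Lemma 3 this function is nonincreasing in $x$. The induction is complete.

By monotone convergence, $h=\lim h_n$ is the derivative of $\mathcal KV$, has the form in Lemma 3, and satisfies the hypotheses of Lemma 4. That lemma and (4) give concavity, optimality of the barrier, and its monotonicity in $s$.

For the dependence on $w$, rewrite (6) as
$$V_x=\max_{0\le\theta\le T-s}E\Big[e^{-(c-r)A}\,\hat h(s+A,\xi_A(x))1_{\{A\le\theta\}}+e^{-(c-r)\theta}1_{\{A>\theta\}}\Big].$$
The expression in brackets is nonincreasing in $A$. If $\lambda$ is nondecreasing, then $A$ decreases stochastically with $w$, so $V_x$ and $b$ are nondecreasing in $w$. The other case is symmetric. ∎

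**Proof of (b).** Define a continuous nondecreasing function $\Psi$ on the range of $I$ by $G=\Psi\circ I$. If $\Psi$ were concave, the claim hazard $g/\bar G=\Psi'\circ I$ would be nonincreasing, contrary to assumption.

Hence, on some interval $[0,t_3]$, the least concave majorant of $\Psi$ lies strictly above $\Psi$ on a maximal interval $(t_1,t_2)$. It is affine there, with a slope $k$ that is positive because $\Psi$ is nondecreasing. The function $\Psi(t)/k-t$ attains its maximum over $[0,t_3]$ at both $t_1$ and $t_2$, and is smaller between them. Also $\Psi(t)<\Psi(t_2)$ for $t<t_2$. Therefore $qG-I$ has a second peak when $q$ is slightly larger than $1/k$.

Set $p=qc$ and let $c\to\infty$. Paying everything immediately gives the lower bound in
$$x+q(1-Ee^{-cA})\le V(x,0)\le x+q .$$
Thus $\mathcal KV-x\to qG-I$ uniformly, and Lemma 2 applies. ∎

## 4. Proof of Theorem 2

We fix $H=\mathcal KV$ and solve (1) along a line on which time and age increase together. This is a local equation in one space variable. It degenerates as $V_{xx}\to-\infty$, because then $\gamma^*\to0$. However, $(\gamma^*xV_{xx})^2$ stays bounded below in that regime, and this yields a lower bound on $V_{xx}$.

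The estimate uses Kruzhkov's doubling of variables [9, 3], localized as in [7]. For concave portfolio problems, regularity through hidden ellipticity goes back to Zariphopoulou [20]. Here $V$ need not be concave.

We use three standard facts ([9]; [12, Chapters III–IV]) about the equation
$$v_t+k_2v_{xx}+k_1v_x+k_0v+f=0\tag{8}$$
on a rectangle in one space dimension, with bounded measurable coefficients and $k_2\ge\nu>0$.

- **(E1)** For constant lateral data and compatible $H^1$ terminal data, there is a unique solution in $W^{1,2}_2$. Its norm is bounded in terms of the rectangle, the data, $\nu$ and the coefficient bounds. (Multiply by $v_{xx}$ and use the method of continuity.)
- **(E2)** The functions $v$ and $v_x$ satisfy interior Hölder estimates in terms of $\nu$, the coefficient bounds and $\sup|v|$. (The function $v_x$ solves an equation in divergence form.)
- **(E3)** If $k_2$ is Hölder, interior $W^{1,2}_q$ estimates hold for all $q<\infty$. In particular $v_x$ is locally $\frac12$-Hölder in $x$. If all coefficients are Hölder, then $v\in C^{1,2}$ in the interior.

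### Step 1. The source term

Since $H(t,x)=\int_{[0,x]}G(x-y)\,V(t,dy,0)$, we have
$$0\le H\le M/c,\qquad 0\le h:=H_x\le\ell:=\|g\|_\infty M/c .$$
By Lemma 1, $V$ is Lipschitz in $x$. It is Lipschitz in $s$, and it is continuous in $w$ because $V=\mathcal SH$.

*Claim: for every $t_0<T$ and $R>0$, there is $x_1>R$ such that $h$ is bounded below by a positive constant near $(t_0,x_1)$.*

We have $h\ge h^\circ:=V_x(t,\cdot,0)*g$. The function $h^\circ$ is jointly continuous, because $V_x(t,\cdot,0)$ is bounded and weak-$*$ continuous in $t$. If $h^\circ(t_0,\cdot)$ vanished on $(R,\infty)$, then $V(t_0,\cdot,0)$ would be constant on $[R,\infty)$. It would then equal its limit at infinity, $M\int_{t_0}^Te^{-c(t-t_0)}dt$.

To exclude this, fix $0<\delta<T-t_0$. Conditionally on the claims, the expected amount of claims paid by time $t_0+\delta$, starting from $R$, is at most $N=e^{\mu\delta}(R+p\delta)$ under any strategy. With positive probability the claims in this period exceed $2N$. On that event ruin has conditional probability at least $\frac12$. So $V(t_0,R,0)$ is strictly below the limit, which proves the claim.

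### Step 2. Approximation

Fix $(s,w)$. Extend $\lambda_t$ and $H$ constantly in time outside $[s,T]$, extend $H$ by zero to $x<0$, and mollify at scale $1/n$. In Steps 2–5 we keep the symbols $\lambda,H,h$ for the mollified data, and write $\kappa=c+\lambda$, $\varepsilon=n^{-2}$ and $T_n=T\wedge n$.

Let $a_n$ be smooth and nonincreasing, equal to $M$ on $(-\infty,1]$ and to $0$ on $[1+\varepsilon,\infty)$. Put
$$\mathcal H_n(x,q,z)=\varepsilon z+\max_{\gamma\in[0,1]}\big\{\tfrac12\sigma^2\gamma^2x^2z+m\gamma x(q+\varepsilon)\big\}+(p+rx)q+\int_q^\infty a_n .$$
For $x>0$ and $q\ge0$ this function is $C^1$. The maximizer is $\Gamma(x,q+\varepsilon,z)$, where
$$\Gamma(x,q,z)=\frac{mq}{\max(mq,-\sigma^2xz)}.$$

We solve the differentiated equation
$$v_t+\partial_x[\mathcal H_n(x,v,v_x)]-\kappa v+\lambda h=0\quad\text{on }(s-1,T_n)\times(0,n),$$
with $v(t,0)=1$, $v(t,n)=0$ and $v(T_n,x)=(1-nx)^+$. For $v\ge0$ this is (8) with $\gamma=\Gamma(x,v^++\varepsilon,v_x)$ and
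$$k_2=\varepsilon+\tfrac12\sigma^2\gamma^2x^2,\quad k_1=p+rx-a_n(v)+(m\gamma+\sigma^2\gamma^2)x,\quad k_0=r+m\gamma-\kappa,\quad f=\lambda h+\varepsilon m\gamma .$$

Freezing $v$ in these coefficients and applying (E1) defines a continuous map of $L^2_tH^1_x$ into a compact subset of itself. Schauder's theorem gives a fixed point $v$. It is continuous up to the boundary, and it is $C^{1,2}$ inside by (E2) and (E3). The maximum principle gives
$$0\le v\le e^{(\mu-c)^+(T_n-t)}\big(\max(1,\ell)+\varepsilon m(T_n-t)\big)\le C_0 .$$
Here and below, constants do not depend on large $n$. The coefficients $k_0,k_1,k_2,f$ are bounded on bounded sets, uniformly in $n$.

### Step 3. Lower bounds for $v$

We use comparison in the following form. Suppose $\psi\le v$ on the terminal and lateral sides of a rectangle. Suppose also that
$$\mathcal L\psi:=\psi_t+k_2\psi_{xx}+k_1\psi_x+k_0\psi+f\ge0$$
wherever $\psi>v$ and $\psi_x=v_x$. Then $\psi\le v$. This follows by maximizing $e^{Nt}(\psi-v)$ with $N>\sup k_0$.

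Fix $t_0\in[s,T)$ and $x_0>0$. By Step 1, there are $x_1>x_0+1$ and a small $\rho>0$ such that $h\ge c_1>0$ for $|t-t_0|\le\rho$, $|x-x_1|\le\rho$. For $\eta\le\rho/2$ and $t_1=t_0+2\eta$, consider on $[t_0-\eta,t_1]\times[x_1-\rho,x_1+\rho]$ the function
$$\psi_1=\delta\Big[\rho^2\big(1-e^{-N\int_t^{t_1}\lambda}\big)-(x-x_1)^2-K(t_1-t)\Big].$$
Where $\psi_1>0$, we have $\mathcal L\psi_1\ge\delta(K-C)+\lambda(c_1-\delta\rho^2N)$. Choose in turn:

- $K=C$;
- $\eta$ with $3K\eta\le\rho^2/4$;
- $N$ with $N\int_{t_0+\eta}^{t_1}\lambda\ge\log2$;
- $\delta=c_1/(\rho^2N)$.

Comparison gives $v(t,x_1)\ge c_2:=\delta\rho^2/4$ for $|t-t_0|\le\eta$.

Next, on $|t-t_0|\le\eta$, $x_0/2\le x\le x_1$, take
$$\psi_2=c_2e^{-K'x_1}(e^{K'\zeta}-1),\qquad\zeta=x-x_0/2-x_1(t-t_0)^2/\eta^2 .$$
Where $v_x=\partial_x\psi_2>0$, we have $\gamma=1$, so $k_2\ge\sigma^2x_0^2/8$. Comparison therefore applies for large $K'$, and gives
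$$v\ge c_0>0\quad\text{near }(t_0,x_0).\tag{9}$$

Finally, suppose $M>p$. On $|t-t_0|\le\eta$, $0\le x\le(M-p)/(2\mu+2\sigma^2)$, take
$$\psi_3=1-K''x-(t-t_0)^2/\eta^2.$$
Where $\psi_3>v$, we have $a_n(v)=M$, so $k_1\le-(M-p)/2$. For large $K''$, comparison gives
$$v(t_0,x)\ge1-K''x.\tag{10}$$

### Step 4. A lower bound for $v_x$

Work on a rectangle $|t-t_0|\le\rho$, $|x-x_0|\le2\rho$ inside $\{x>0\}$ on which (9) holds. There is $R_0$ such that $v_x\le-R_0$ implies $\gamma x|v_x|=m(v+\varepsilon)/\sigma^2$. At such points,
$$k_2v_x^2\ge\nu:=\frac{m^2c_0^2}{2\sigma^2},\qquad|v_t+k_2v_{xx}+d\,v_x|\le C_1,\qquad d:=p+rx-a_n(v).\tag{11}$$

Let $N=C_0/\rho^2$. Choose $K\ge1$ with
$$\nu K>2C_1+2N\rho(1+\sup|d|)+r .$$
Next choose $\delta\le\rho$ with $1/(2K\delta)\ge R_0+2N\rho+\sqrt{2N}$. Put
$$\omega(z)=K^{-1}\log(1+\Lambda z),$$
where $\Lambda\ge1/\delta$ is so large that $\omega(\delta)\ge C_0$. On $[0,\delta]$ we have $\omega'\ge1/(2K\delta)$, $z\omega'\le1$ and $\omega''=-K\omega'^2$.

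Consider
$$v(t,x)-v(t,y)-\omega(y-x)-N\big[(t-t_0)^2+(x-x_0)^2\big]$$
for $|t-t_0|\le\rho$, $|x-x_0|\le\rho$ and $0\le y-x\le\delta$. Suppose its maximum is positive. Then it is attained in the interior, and there, suppressing $t$,
$$v_x(y)=-\omega',\qquad v_x(x)=-\omega'+2N(x-x_0),\qquad v_t(x)-v_t(y)\le2N\rho,$$
$$v_{xx}(x)\le\omega''+2N\le0,\qquad v_{xx}(y)\ge K\omega'^2 .$$
Thus (11) applies at both points. Since $v(x)>v(y)$ and $a_n$ is nonincreasing, $d(y)-d(x)\le r(y-x)$. Subtracting the relations (11) at the two points gives
$$-2C_1\le2N\rho-\nu K+r(y-x)\omega'+2N\rho\sup|d|,$$
which contradicts the choice of $K$.

Hence $v(t_0,x_0)-v(t_0,x_0+z)\le\omega(z)$ for small $z>0$, and so $v_x(t_0,x_0)\ge-\Lambda/K$. The constants are locally uniform in $(t_0,x_0)$.

### Step 5. A classical solution

By (9) and Step 4, $\gamma$ is locally bounded away from zero, uniformly in $n$. So (8) is locally uniformly parabolic. By (E2), $v$ and $v_x$ are locally uniformly Hölder, and hence so is $k_2$. By (E3), $v_x$ is locally uniformly $\frac12$-Hölder in $x$.

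Define
$$u^n(t,x)=e^{-\int_t^{T_n}\kappa}\int_0^x(1-ny)^+dy+\int_t^{T_n}e^{-\int_t^{t'}\kappa}\big[\mathcal H_n(x,v,v_x)+\lambda H\big](t',x)\,dt'.$$
Then $u^n_x=v$ and
$$u^n_t+\mathcal H_n(x,u^n_x,u^n_{xx})-\kappa u^n+\lambda H=0.$$
All terms defining $u^n$ are nonnegative except $\varepsilon v_x$. So $\int\chi u^n\,dx\ge-C_\chi\varepsilon$ for every test function $\chi\ge0$. In the other direction, for large $C$,
$$u^n\le\frac Mc\big(1-e^{-\int_t^{T_n}\kappa}\big)+\varepsilon x+\frac Cn .$$
Indeed, the difference of the two sides is negative at $T_n$, and the boundary values of $v$ exclude a maximum at $x=0$ or $x=n$. At any other positive maximum, $v=\varepsilon$ and $v_x\le0$. Then $\mathcal H_n\le M+O(1/n)$, which contradicts the equation because $M+\lambda H\le\kappa M/c$.

A subsequence of $u^n$ therefore converges locally, with its derivatives, to some $u\in C^{1,2}([s,T)\times(0,\infty))$. The function $u$ solves (1) along our line, with the integral replaced by the original $H$. It satisfies
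$$0\le u\le\frac Mc\big(1-e^{-\int_t^T\kappa}\big),\qquad 0<u_x\le C_0,$$
and it extends continuously to $x=0$. If $M>p$, then $u_x$ satisfies (10).

### Step 6. Verification and the closed loop

Let $\Delta(t,x,\gamma,a)\ge0$ be the amount by which $(\gamma,a)$ falls short of the maximum in (1), computed with $u$. For a plan with $X>0$ throughout, Itô's formula gives
$$u(s,X_s)=\text{payoff}+E\int_s^TD_t\,\Delta(t,X_t,\gamma_t,a_t)\,dt,\tag{12}$$
where "payoff" is the objective in $\mathcal SH$. For an arbitrary plan, apply (12) to $X+\delta Z$ and let $\delta\downarrow0$. Fatou's lemma yields
$$u(s,x)\ge\text{payoff}+E\int_s^TD_t\,\Delta\,1_{\{X_t>0\}}\,dt.\tag{13}$$

Put $\pi^*(t,x)=x\Gamma(x,u_x,u_{xx})$, with $\pi^*(t,0)=0$, and
$$a^k(t,x)=\min\big\{M,\ p+(kx-1)^+,\ k(1-u_x)^+\big\}.\tag{14}$$
Consider
$$dX^k=(p+rX^k-a^k(t,X^k))\,dt+\sigma\pi^*(t,X^k)\,d(B_t+mt/\sigma),\qquad X^k_s=x+1/k .$$
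On bounded time intervals the driving process is a Brownian motion under an equivalent measure. On $x>0$ the drift is locally Lipschitz and the diffusion coefficient is locally $\frac12$-Hölder. The Yamada–Watanabe theorem [8, §§5.2–5.3] gives a unique strong solution up to the exit time from $(0,\infty)$. Linear growth excludes explosion. By (3), zero is not reached, since $a^k\le p$ on $x\le1/k$.

The functions $a^k$ increase with $k$. The comparison theorem [8, Proposition 5.2.18] therefore gives $X^k\downarrow X\ge0$. Along $X^k$,
$$\Delta=(M-a^k)(1-u_x)^+\le\frac{M^2}k+(M-p)\sup_{0<y\le(M+1)/k}(1-u_x(t,y))^+ .$$
This tends to zero boundedly, by (10) when $M>p$. So the payoffs converge to $u(s,x)$.

Along a subsequence, $a^k(t,X^k_t)$ converges weakly in $L^2(e^{-ct}dt\otimes dP)$ to an adapted process $a\in[0,M]$. All other terms in the equation and the payoff converge by dominated convergence. Hence a continuous version of $X$ is the surplus of the plan $(\pi^*(t,X),a)$, and its payoff is $u(s,x)$. With (13), this shows that the plan is optimal and, starting from any time $t$, that $u(t,x)=V(t,x,w+t-s)$. The assertion about all optimal strategies also follows from (13).

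It remains to identify $a$ on two sets. On $\{X=0\}$ we have $a=p$ almost everywhere, because $X/Z$ is absolutely continuous with derivative $(p-a)/Z$.

For the set $\{u_x=1\}$, let $O$ be open and relatively compact in $(s,T)\times(0,\infty)$, and stop when $X^1$ exceeds a large level. Since $\pi^*$ is bounded below on $O$, Krylov's estimate [10, Chapter 2] gives
$$E\int1_F(t,X_t^k)\,dt\le C|F|^{1/2}\qquad\text{for Borel }F\subset O,$$
uniformly in $k$. Now $a^k=0$ where $u_x=1$, and $X^k\to X$. Therefore, for every $\delta>0$,
$$E\int a_t1_{O\cap\{u_x=1\}}(t,X_t)\,dt\le MC\,\big|O\cap\{0<|u_x-1|<\delta\}\big|^{1/2}.$$
Letting $\delta\downarrow0$ shows that $a=0$ on this set. So the plan obeys (2).

The processes $X^k$, and hence $X$, are measurable functions of the initial state and $B$. Restarting after each claim therefore gives an optimal strategy.

Finally, the estimates of Steps 3–5 are locally uniform in $(s,w)$. Since $V$ is continuous, the Arzelà–Ascoli theorem gives joint continuity of $V_x$ and $V_{xx}$. Equation (1) then gives continuity of $(\partial_s+\partial_w)V$. ∎

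## 5. Proof of Theorem 3

Throughout, $T=\infty$ and $s=0$. With $A$ a full waiting time, put $\beta=Ee^{-cA}$ and $q=p(1-\beta)/c$.

### 5.1 Exponential claims

Let $U$ have rate $\alpha$. Extend a function $f$ on $[0,\infty)$ by $\tilde f(x)=f(0)(1+\alpha x)$ for $x<0$. By memorylessness $E[\tilde f(x-U);U>x]=0$, so
$$\mathcal Kf(x)=E\tilde f(x-U).\tag{15}$$
Paying out the premiums shows that $a_n:=V_n(0,0)\ge q$ for $n\ge1$. The following dichotomy parallels the one in [16].

**The case $\alpha q\le1$.** If $V_n(x,0)\le x+q$, then $\mathcal KV_n\le x+(q-1/\alpha)G\le x$. By (5), $V_{n+1}(x,w)\le x+p\int D$. By induction this bound holds for all $n$, and $a_n=q$.

For $M=\infty$, the zero barrier attains the bound. For $M<\infty$, Lemma 1 and (15) show inductively that $V_n$ is $1$-Lipschitz, so $V_x\le1$. Omitting the last entry of (14) then produces an optimal strategy with threshold zero.

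**The case $\alpha q>1$.** The function $V_1$ is concave and $1$-Lipschitz. If $V_n(\cdot,0)$ is concave and $\alpha a_n$-Lipschitz, then so is its extension, and by (15) so is $\mathcal KV_n$. Lemma 1 and $a_n\le a_{n+1}$ continue the induction. Thus $V$ is concave in $x$. For $M<\infty$, Theorem 2 gives the optimal threshold $b(w)=\inf\{x>0:V_x(x,w)<1\}$.

Now let $M=\infty$. Since $\mu<c$, Lemma 1 gives $V_x(0,0)<\alpha V(0,0)$. The extension of $V(\cdot,0)$ thus has a kink at zero, and $\mathcal KV$ is strictly concave by (15).

Identify plans with pairs $(X,\pi)$ in $L^2(e^{-Nt}dt\otimes dP)$, with $N$ large. They form a bounded convex set. This set is closed, because an almost everywhere limit of nondecreasing processes $L$ has a nondecreasing right-continuous version. The functional in (5) is concave, and it is upper semicontinuous by Fatou's lemma. So an optimal plan exists, and its surplus $X$ is unique by strict concavity. The same argument applies from stopping times with random initial states, so optimal plans can be concatenated.

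The function $\Phi(t,x)=V(x,w+t)-x$ is continuous by (5), and it is concave and nondecreasing in $x$. Let $b(w+t)$ be its least maximizer in $x$, or $\infty$ if there is none. The set $O=\{(t,x):x<b(w+t)\}$ is relatively open. We check the two barrier conditions.

*The surplus stays below $b$.* Let $\theta$ be the first time at which $X_t\ge b(w+t)+\delta$. If $\theta<\infty$, this inequality holds at $\theta$, since $X$ is right-continuous and $b$ is lower semicontinuous. Paying an extra $\delta$ at $\theta$ and continuing optimally is then also optimal. By uniqueness, $\theta=\infty$ almost surely.

*No payment is made in $O$.* A lump payment ending in $O$ is strictly improved by paying less, so none occurs. For continuous payments, suppose $\Phi_x\ge k>0$ on $[t_1,t_2]\times[0,R+\delta]$, and let
$$\theta=t_2\wedge\inf\{t\ge t_1:X_t\ge R\}.$$
Put the first $\delta e^{-r(t_2-t_1)}$ of the dividends due in $(t_1,\theta]$ in the bank, and continue optimally after $\theta$. Let $\zeta\le\delta$ be the extra surplus at $\theta$. The running term in (5) falls by at most $C(t_2-t_1)\zeta$, while the continuation value rises by at least $kD_{t_2}\zeta$. For short intervals, optimality forces $\zeta=0$. Countably many such rectangles account for all continuity times $t>0$ of $X$ with $(t,X_t)\in O$.

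This proves (a). ∎

### 5.2 Nonexponential claims

We construct a second peak. The idea is to offer a very volatile stock whose mean return equals the discount rate. A very rich insurer can then hold capital almost free of cost, but an insurer with moderate surplus cannot.

Take $c=\mu=1$, $r=m=\frac12$ and $M=\infty$ for now. For a positive random time $A$ independent of $B$, put
$$S_A\varphi(x)=\sup_{\text{plans}}E\Big[\int_0^Ae^{-t}\big(p-\tfrac12(X_t-\pi_t)\big)dt+e^{-A}\varphi(X_A)\Big].$$
By (4) and (5), $\Phi=V(\cdot,0)-x$ solves
$$\Phi=S_A\varphi,\qquad\varphi=\Phi*g-I.\tag{16}$$
This is the fixed-point equation of a contraction on bounded functions, with constant $Ee^{-A}$.

We first study its solution for $A\equiv1$, so that $\beta=1/e$. The function $\Phi$ is bounded and nondecreasing. The function $\varphi$ is continuous, with $\varphi(0)=0$ and $\varphi(\infty)=\Phi(\infty)-EU$. Put
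$$\bar\varphi=\sup\varphi,\qquad\Omega(q)=\sup(qG-I),\qquad\bar I=EU-I.$$
Then
$$q\le\Phi\le\Phi(\infty)=q+\beta\bar\varphi,\qquad\Omega(q)\le\bar\varphi\le\frac{\Omega(q)}{1-\beta}.\tag{17}$$
For $\Phi\ge q$, pay everything at once. For the value at infinity, invest everything until time $1$ and then pay down to a near-maximizer of $\varphi$. The bounds on $\bar\varphi$ then follow from (16).

With $\Delta_R=\Phi(\infty)-\Phi(R)\ge0$, the inequality $\varphi(x)\le\Phi(R)G(x)-I(x)$ gives
$$\varphi(\infty)-\varphi(x)\ge\Delta_R+q\bar G(x)-\bar I(x)\qquad(x\le R).\tag{18}$$

The solution depends continuously on $p$ in the uniform norm. Indeed, let $p<p'$. A plan for $p$ becomes a plan for $p'$ by paying out the extra premium. A plan for $p'$, multiplied by $p/p'$, becomes a plan for $p$ after an initial payment. Since $\varphi$ is uniformly continuous as a function of $\log(1+x)$, the map $p\mapsto S_1\varphi$ is continuous. Continuity of the fixed point follows.

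**Lemma 5.** *Let $0<\ell\le12p$, $d>0$ and $R>0$. For all large $\sigma$, locally uniformly in $p$, the following holds. If $\varphi\le\bar\varphi-d$ on $[0,\ell]$, then $\Delta_R\ge c_*\min(d,\ell^2/p)$, where $c_*=1/2000$.*

*Proof.* By (16) and (17),
$$\Delta_R\ge\beta\inf E\Big[d\,1_{\{X_1\le\ell\}}+\tfrac12\int_0^1(X-\pi)\,dt\Big],$$
where the infimum is over plans from $R$. Put $\eta=\ell/(12p)$, and let $F$ be the event that $X_t\le\ell/12$ for some $t\in[1-\eta,1]$. From the first such time, the conditional mean of $X_1$ is at most $e(\ell/12+p\eta)<\ell/2$. Hence $P(X_1\le\ell)\ge P(F)/2$.

Itô's formula for $\log(\ell+X)$ gives
$$E\int_0^1\Big(\frac{\pi}{\ell+X}\Big)^2dt\le\frac2{\sigma^2}\Big(1+\frac p\ell+\log\big(1+\tfrac R\ell\big)\Big).$$
So the expected time during which $X>\ell/12$ and $\pi>X/2$ is $O(\sigma^{-2})$. On $F^c$, we have $X-\pi\ge\ell/24$ at all other times in $[1-\eta,1]$. Therefore
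$$\Delta_R\ge\beta\min\Big(\frac d2,\frac{\ell^2}{576p}\Big)-O(\sigma^{-2}),$$
which proves the lemma. ∎

**Lemma 6.** *For $A\equiv1$, there are $p$ and $\sigma$ for which $\varphi$ has a second peak.*

*Proof.* We use $q=p(1-\beta)$ as the parameter. Note that $\Omega$ is continuous and nondecreasing, with $\Omega(0)=0$.

*Case 1: $\Omega(EU)=0$.* Fix any $\sigma$. At $q=EU$, (17) gives $\varphi=(EU)G-I\le0$. This function vanishes identically only for exponential claims. So $\varphi(y)<0$ for some $y$, and necessarily $G(y)<1$.

For $q$ slightly larger than $EU$, we still have $\varphi(y)<0=\varphi(0)$, while $\varphi(\infty)\ge q-EU>0$. For $x\le y$, the inequality $I\ge(EU)G$ gives
$$\varphi(x)\le\Phi(\infty)G(x)-I(x)\le\varphi(\infty)G(y)<\varphi(\infty).$$
So $\varphi$ has a second peak.

*Case 2: $\Omega(EU)>0$.* Choose $q_1$ just above the last zero of $\Omega$, so that $\Omega(q_1)>0$ and
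$$q_1+\frac{\beta\,\Omega(q_1)}{1-\beta}<EU.$$
By (17), $\varphi(\infty)<0$ at $q=q_1$, for every $\sigma$.

Next choose $q_2>q_1$. If $U$ is bounded, take $q_2$ larger than its bound, so that $q_2\bar G\ge\bar I$. If $U$ is unbounded, put $K=2/c_*$. There are arbitrarily large $\ell$ with
$$\ell^2\bar G(\ell)\ge(K+1)\bar I(\ell),$$
since otherwise $(\log\bar I)'$ would be integrable at infinity, although $\bar I\to0$. Choose such an $\ell\ge1$ with $K\bar I(\ell)\le\frac14$ and $q_2:=2\ell^2>q_1$. For $x\le\ell$ we have $\bar I(x)\le\ell\bar G(x)+\bar I(\ell)$. Hence
$$q_2\bar G-\bar I\ge K\bar I(\ell)\ \text{ on }[0,\ell],\qquad q_2\bar G-\bar I\ge-\bar I(\ell)\ \text{ everywhere}.\tag{19}$$

For $q\in[q_1,q_2]$, (17) gives $\bar\varphi\ge\Omega(q_1)$ and $\varphi\le pG$. So Lemma 5 applies with $d=\Omega(q_1)/2$ on a fixed small interval. Thus there is $\Delta_0>0$, independent of $R$, such that $\Delta_R\ge\Delta_0$ for all $q\in[q_1,q_2]$ once $\sigma$ is large, depending on $R$. Fix $R$ with $\bar I(R)<\Delta_0/2$, and then take $\sigma$ large. By (18),
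$$\varphi(\infty)-\varphi(R)>\Delta_0/2\qquad(q_1\le q\le q_2).\tag{20}$$

The function $k(q)=\varphi(\infty)-\max_{[0,R]}\varphi$ is continuous, and $k(q_1)<0$. We claim that $k(q_2)>0$. For bounded $U$ this follows from (18). For unbounded $U$, (18) and (19) allow $d=K\bar I(\ell)$ in Lemma 5, and $\ell^2/p>\frac14$. So $\Delta_R\ge2\bar I(\ell)$ for large $\sigma$. Then (18) and (19) give $k(q_2)\ge\bar I(\ell)>0$.

Choose $q$ with $0<k(q)<\Delta_0/2$. By (20), $\varphi(R)<\max_{[0,R]}\varphi<\varphi(\infty)$. ∎

**Passage to Weibull waiting times.** Suppose $P(|A-1|>\eta)\le\eta$. We claim that, as $\eta\to0$, uniformly in $x$ and in such $A$,
$$S_A\varphi(x)=q+\sup_{\text{plans}}E\Big[\beta\varphi^*(X_{1-\eta})-\tfrac12\int_0^{1-\eta}e^{-t}(X-\pi)\,dt\Big]+o(1).\tag{21}$$
Apart from dividends, $\log(1+X)$ has bounded drift and volatility. Both $\varphi$ and $\varphi^*$ are bounded and uniformly continuous in $\log(1+x)$.

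For "$\ge$", pay down at time $1-\eta$ to a maximizer of $\varphi$ on $[0,X_{1-\eta}]$, and afterwards invest everything and pay nothing. For "$\le$", note that $E\varphi(X_A)\le E\varphi^*(X_{1-\eta})+o(1)$ under every plan. The expected running cost is at least $1-\eta$ times the cost in (21), and only plans with bounded expected cost can be nearly optimal. This proves (21).

Formula (21) applies to $A\equiv1$, and also to Weibull times with hazard $kw^{k-1}$ once $k$ is large. By the contraction property, the solutions of (16) for these Weibull laws converge uniformly to the solution for $A\equiv1$. Fix $k>1$ so large that $\mathcal KV-x$ has a second peak.

**Conclusion.** As $c\downarrow1$, the value increases to its value at $c=1$. By Dini's theorem $\mathcal KV$ converges locally uniformly. So the second peak persists for some $c>\mu=1$. By Lemma 2, no barrier is optimal.

It also persists for all large finite $M$. To see this, approximate an unrestricted plan by keeping $\gamma$ and replacing $\tilde L$ with
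$$\tilde L^M_t=\inf_{u\le t}\Big(\tilde L_{u-}+M\int_u^tZ^{-1}\Big).$$
The new plan has dividend rate at most $M$, and $\tilde L^M_t\uparrow\tilde L_{t-}$. Its payoff converges by (5). By (4) and induction on $n$, the values increase to the unrestricted value as $M\to\infty$, and Dini's theorem applies again.

Fix such an $M$. Since the dividend rate is bounded and $\lambda(w)\to\infty$, we have $V(x,w)\to\mathcal KV(x)$ as $w\to\infty$. For large $w$, the function $V(\cdot,w)-x$ therefore decreases somewhere and later increases. So there are $0<x_1<x_2$ with
$$V_x(x_1,w)<1<V_x(x_2,w).$$
By Theorem 2, every optimal strategy from $(x_1,w)$ initially pays at rate $M$, and every optimal strategy from $(x_2,w)$ initially pays nothing. An optimal threshold would have to lie both below and above $(x_1+x_2)/2$ for almost all small times. This is impossible, and (b) is proved. ∎

## References

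1. H. Albrecher, J. Hartinger, On the non-optimality of horizontal barrier strategies in the Sparre Andersen model, *HERMIS* 7 (2006).
2. H. Albrecher, S. Thonhauser, Optimality results for dividend problems in insurance, *RACSAM* 103 (2009).
3. B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, *J. Differential Equations* 246 (2009).
4. P. Azcue, N. Muler, Optimal investment policy and dividend payment strategy in an insurance company, *Ann. Appl. Probab.* 20 (2010).
5. L. Bai, J. Ma, On optimal dividend and investment strategy under renewal risk models, arXiv:1908.11586.
6. L. Bai, J. Ma, X. Xing, Optimal dividend and investment problems under Sparre Andersen model, *Ann. Appl. Probab.* 27 (2017), 3588–3632.
7. H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990).
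8. I. Karatzas, S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
9. S. N. Kruzhkov, Nonlinear parabolic equations in two independent variables, *Trans. Moscow Math. Soc.* 16 (1967).
10. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
11. A. Kyprianou, V. Rivero, R. Song, Convexity and smoothness of scale functions and de Finetti's control problem, *J. Theoret. Probab.* 23 (2010).
12. O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
13. Y. Liu, Z. Liu, G. Liu, Optimal dividend problems for Sparre Andersen risk model with bounded dividend rates, *Scand. Actuar. J.* (2020).
14. R. Loeffen, On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes, *Ann. Appl. Probab.* 18 (2008).
15. R. Loeffen, J.-F. Renaud, De Finetti's optimal dividends problem with an affine penalty function at ruin, *Insurance Math. Econom.* 46 (2010).
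16. L. Miao, When are dividend barriers optimal? A distributional characterization in renewal risk models, arXiv:2611.00827.
17. Y. Mishura, H. Schmidli, Dividend barrier strategies in a renewal risk model with generalized Erlang interarrival times, *N. Am. Actuar. J.* 16 (2012).
18. L. Tian, L. Bai, J. Guo, Optimal singular dividend problem under the Sparre Andersen model, arXiv:1807.08130.
19. L. Tian, Z. Liu, Dividend barrier strategies in a renewal risk model with phase-type distributed interclaim times, arXiv:2004.08132.
20. T. Zariphopoulou, Consumption-investment models with constraints, *SIAM J. Control Optim.* 32 (1994).
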